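\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cram}{\mathcal{P}_{\mathrm{Cram}}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniqueness of the expectation]{A short proof that the expectation is the only monotone additive statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fritz, Mu and Tamuz proved that a statistic of distributions with finite $p$-th moment, $1 \le p < \infty$, is a multiple of the expectation as soon as it is additive under convolution and monotone in the stochastic order. They proved the same under Cram\'er's condition, and showed that such a statistic vanishes if $p<1$ or if no moment is assumed. We derive all of these results from two short lemmas. The first uses Markov's inequality to dominate a random walk with negative drift by a single exponential variable. The second shows that the statistic is continuous under truncation.
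\end{abstract}

\maketitle

\section{Introduction}

Probability measures on the real line can be added, by convolution, and compared, by stochastic dominance. A \emph{monotone additive statistic} is a real-valued map on a semigroup of probability measures that preserves both structures. One may think of a rule for pricing risky assets under which a better asset never costs less, and a bundle of independent assets costs the sum of its parts.

The expectation is such a rule, and whether there are others depends on the domain. Fritz, Mu and Tamuz~\cite{FMT} showed that on the measures with finite $p$-th moment, $p \ge 1$, there are none apart from its multiples, and that for $p<1$ only the zero statistic remains. No continuity is assumed in these results.

In this paper we give a simpler proof of both. It rests on two stochastic inequalities, each of which is checked in a line or two. First, if a light-tailed variable has negative mean, then the sum of any number of independent copies of it is dominated by one fixed exponential variable. This determines the statistic on light-tailed variables. Second, any variable is dominated by its truncation plus an independent copy of twice its upper tail. This reduces the general case to the bounded one, in the same way for every $p$. We close with an application to random vectors and an open question.

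\subsection{Related literature}

Additive statistics without monotonicity were studied by Ruzsa and Sz\'ekely~\cite{RS}, and by Mattner~\cite{Mattner}, who described the continuous ones in terms of cumulants. Mu, Pomatto, Strack and Tamuz~\cite{MPST} classified the monotone additive statistics of bounded random variables, which turn out to be plentiful.

Pomatto, Strack and Tamuz~\cite{PST} characterized the expectation on the measures having all moments. They deduced this from a theorem on added noise: if $\E{X} > \E{Y}$, then $X+Z$ dominates $Y+Z$ for a suitable independent $Z$.

The proof in~\cite{FMT}, which is the only earlier proof that we know of the theorems below, also begins with added noise. It shows that a Laplace variable $Z$ works under Cram\'er's condition, and deduces a lemma on mixtures of measures. A hypothetical counterexample is then raised to high convolution powers. The bulk of each power is collapsed to an atom and shifted to the origin, and a common upper bound for the resulting measures is built from the infimum of their distribution functions. Variants of this construction treat the domains on which the expectation is undefined. Our proof needs neither a theorem on added noise nor the mixture lemma, and a single series takes the place of these constructions. We do keep two ideas of~\cite{FMT}: that one measure cannot dominate measures with arbitrarily large values of the statistic, and that a measure with infinite mean forces the statistic to vanish on constants.

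The work closest to our second step is that of Whitmeyer~\cite{W1}, who characterizes the variance among additive statistics that are monotone in the \emph{convex} order. He bounds a variable by an independent sum of a bounded variable and a small one, and then adds up infinitely many independent small variables. Lemma~\ref{lem:truncation} is a counterpart of that argument for the stochastic order. A similar summation underlies the classical proof that positive functionals on a Banach lattice are continuous. For bounded variables, \cite{W1} again relies on a noise theorem from~\cite{PST}.

The inequality in our first step is Chernoff's bound~\cite{Chernoff}, in the form familiar from Lundberg's inequality in ruin theory and Kingman's in queueing theory~\cite{Kingman}. What appears to be new is the observation that it makes added noise unnecessary.

\section{Main definitions and results}

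Let $\cP = \cP^0$ be the convolution semigroup of all Borel probability measures on $\R$. For $0<p<\infty$, let $\cP^p$ consist of the measures with finite $p$-th absolute moment. Let $\Cram$ consist of those satisfying Cram\'er's condition, that is, having a moment-generating function that is finite near zero. These sets are semigroups, they are invariant under reflection about the origin, and they all contain $\Cram$.

It is convenient to let a random variable stand for its law, and so to write $X \in \cP^p$ and $\varphi(X)$. Real numbers stand for point masses. The \emph{stochastic order} is defined by
\[
  X \preceq Y \quad\Longleftrightarrow\quad \Prob{X>t} \le \Prob{Y>t} \text{ for all } t \in \R.
\]
In particular $X \preceq Y$ whenever $X \le Y$ almost surely. Given a semigroup $\cS \subseteq \cP$, a map $\varphi\colon \cS \to \R$ is a \emph{monotone additive statistic} if $\varphi(X) \le \varphi(Y)$ whenever $X \preceq Y$, and $\varphi(X+Y) = \varphi(X)+\varphi(Y)$ whenever $X$ and $Y$ are independent.

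We prove Theorems 1 and 2 of~\cite{FMT}, which read as follows.

\begin{maintheorem}[Fritz, Mu and Tamuz]
\label{thm:mean}
Let $\cS$ be either
\begin{enumerate}[label=(\roman*)]
  \item\label{item:p} $\cP^p$ with $1 \le p < \infty$, or
  \item\label{item:cram} $\Cram$.
\end{enumerate}
A map $\varphi\colon\cS\to\R$ is a monotone additive statistic if and only if there is a $\lambda \ge 0$ such that $\varphi(X) = \lambda\E{X}$ for all $X \in \cS$.
\end{maintheorem}

\begin{maintheorem}[Fritz, Mu and Tamuz]
\label{thm:zero}
Let $\cS$ be either
\begin{enumerate}[label=(\roman*)]
  \item $\cP$, or
  \item $\cP^p$ with $0<p<1$.
\end{enumerate}
Then every monotone additive statistic on $\cS$ vanishes identically.
\end{maintheorem}

The third theorem of~\cite{FMT} is a separate construction of examples on other semigroups, and we do not revisit it.

\section{Proof of Theorem~\ref{thm:mean}: Two dominations}

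Let $\cS$ be any of the semigroups in the two theorems, let $\varphi$ be a monotone additive statistic on it, and put $\lambda = \varphi(1)$. Additivity gives $\varphi(c) = \lambda c$ for rational $c$, and monotonicity gives $\lambda \ge \varphi(0) = 0$. The reflected map
\[
  \check\varphi(X) = -\varphi(-X)
\]
is also a monotone additive statistic on $\cS$, with $\check\varphi(1) = \lambda$. We use it to turn upper bounds into lower bounds.

\begin{lemma}
\label{lem:light}
If $X \in \Cram$, then $\varphi(X) = \lambda\E{X}$.
\end{lemma}

\begin{proof}
Fix a rational $c > \E{X}$. The function $M(r) = \E{\ee^{r(X-c)}}$ is finite near zero, with $M(0)=1$ and $M'(0) = \E{X}-c<0$. So $M(r) \le 1$ for some $r>0$. If $S_n$ is a sum of $n$ independent copies of $X-c$, then Markov's inequality gives
\[
  \Prob{S_n > t} \le \ee^{-rt} M(r)^n \le \ee^{-rt} \qquad \text{for all } t \ge 0.
\]
This says that $S_n \preceq Z$, where $Z \in \Cram$ is exponential with rate $r$. Hence
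\[
  n\big(\varphi(X) - \lambda c\big) = \varphi(S_n) \le \varphi(Z) \qquad \text{for all } n,
\]
which forces $\varphi(X) \le \lambda c$. Letting $c \downarrow \E{X}$ gives $\varphi(X) \le \lambda\E{X}$. The same bound for $\check\varphi$ and $-X$ is the reverse inequality.
\end{proof}

For a positive integer $n$, denote by $X_n = \max\{-n,\min\{X,n\}\}$ the truncation of $X$ to $[-n,n]$.

\begin{lemma}
\label{lem:truncation}
If $\cS = \cP^p$ with $0 \le p<\infty$, then $\varphi(X_n) \to \varphi(X)$ for every $X \in \cS$.
\end{lemma}

\begin{proof}
Let $Y$ be an independent copy of $X$, and let $T_n = 2Y \mathbf{1}_{\{Y>n\}}$, a non-negative variable in $\cP^p$. Then
\[
  X \preceq X_n + T_n.
\]
Indeed, for $t<n$ the event $\{X_n+T_n>t\}$ contains $\{X>t\}$, on which $X_n>t$. For $t \ge n$ it contains $\{Y>t\}$, on which $X_n + T_n > -n+2t \ge t$. Since $X_n$ and $T_n$ are independent, we obtain
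\begin{equation}
\label{eq:split}
  \varphi(X) \le \varphi(X_n) + \varphi(T_n).
\end{equation}

The variables $T_n$ decrease to zero, so $\varphi(T_n)$ decreases to some $\eps \ge 0$. By dominated convergence, we can choose indices $n_k$ with $\E{T_{n_k}^p} \le 2^{-k}$, or with $\Prob{T_{n_k} \ne 0} \le 2^{-k}$ if $p=0$. Let $W_1,W_2,\ldots$ be independent, with $W_k$ distributed as $T_{n_k}$. Then $W = \sum_k W_k$ is almost surely finite and belongs to $\cP^p$. This follows from Minkowski's inequality if $p \ge 1$, from $W^p \le \sum_k W_k^p$ if $0<p<1$, and from the Borel--Cantelli lemma if $p=0$. Now
\[
  k\eps \le \varphi(W_1) + \cdots + \varphi(W_k) = \varphi(W_1+\cdots+W_k) \le \varphi(W)
\]
for all $k$, and so $\eps=0$.

By~\eqref{eq:split}, $\varphi(X) \le \liminf_n \varphi(X_n)$. Since $(-X)_n = -X_n$, the same bound for $\check\varphi$ and $-X$ reads $\varphi(X) \ge \limsup_n \varphi(X_n)$.
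\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Non-negative multiples of the expectation are clearly monotone and additive. In case~\ref{item:cram}, the converse is Lemma~\ref{lem:light}. Since bounded variables belong to $\Cram$, the two lemmas together show that on any $\cP^p$ with $0 \le p<\infty$,
\begin{equation}
\label{eq:formula}
  \varphi(X) = \lim_{n\to\infty} \lambda\E{X_n}.
\end{equation}
In case~\ref{item:p}, this limit is $\lambda\E{X}$ by dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:zero}}

Let $\varphi$ be a monotone additive statistic on $\cP^p$, where $0 \le p<1$. Take $X$ with $\Prob{X>t} = 1/t$ for $t \ge 1$. Then $X \in \cP^p$ and $\E{X_n} = 1+\log n$. As $\varphi(X)$ is finite, \eqref{eq:formula} gives $\lambda=0$. The same formula, applied to an arbitrary element of $\cP^p$, now gives $\varphi=0$. \qed

\section{Other semigroups}

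\subsection{Smaller semigroups}

The proof also covers the semigroup $\bigcap_p \cP^p$ studied in~\cite{PST}. In Lemma~\ref{lem:truncation} one chooses $n_k$ with $\|T_{n_k}\|_{L^k} \le 2^{-k}$, and then $W$ has all moments by Minkowski's inequality.

It also shows why the answer changes for lighter tails. On the measures whose moment-generating function is finite everywhere, $X \mapsto \frac1r\log\E{\ee^{rX}}$ is a monotone additive statistic for each $r \neq 0$; see~\cite{MPST}. The only step of Lemma~\ref{lem:light} that fails there is that $Z$ must belong to the domain.

\subsection{Random vectors}

One of the questions in~\cite{FMT} asks for the monotone additive statistics on the probability measures on $\R^d$. Here one measure is below another if the two can be coupled so that the inequality holds almost surely in every coordinate. Bounded random vectors are treated in~\cite{W2}. On the domains considered here, the answer follows from the case $d=1$. Write $\cS_d$ for the semigroup of probability measures on $\R^d$ whose marginals all belong to $\cS$.

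\begin{corollary}
Let $\varphi$ be a monotone additive statistic on $\cS_d$. If $\cS$ is as in Theorem~\ref{thm:mean}, then $\varphi(X) = \langle v, \E{X}\rangle$ for some $v \in [0,\infty)^d$. If $\cS$ is as in Theorem~\ref{thm:zero}, then $\varphi=0$.
\end{corollary}

\begin{proof}
Let $u = (1,\ldots,1)$, and let $|\cdot|$ be the maximum norm on $\R^d$. The map $Y \mapsto \varphi(Yu)$ is a monotone additive statistic on $\cS$. For $X \in \cS_d$ we have $|X| \in \cS$ and $-|X|u \le X \le |X|u$. In the cases of Theorem~\ref{thm:zero}, this gives $\varphi(X)=0$.

In the cases of Theorem~\ref{thm:mean}, it gives $|\varphi(X)| \le \lambda\E{|X|}$ with $\lambda = \varphi(u)$. Apply this to a sum $S_n$ of $n$ independent copies of $X-\E{X}$. By the law of large numbers in $L^1$,
\[
  \big|\varphi(X) - \varphi(\E{X})\big| \le \frac{\lambda}{n}\,\E{|S_n|} \longrightarrow 0.
\]
So $\varphi(X) = \varphi(\E{X})$. On constant vectors $\varphi$ is additive and non-decreasing in each coordinate, and is therefore linear with non-negative coefficients.
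\end{proof}

\section{An open question}

Consider the semigroup from~\cite{FMT} on which the two limits
\[
  \lim_{n\to\infty} n\,\Prob{X>n} \qquad\text{and}\qquad -\lim_{n\to\infty} n\,\Prob{X<-n}
\]
exist and are finite. It is shown there that both are monotone additive statistics. They vanish on bounded variables, so continuity under truncation fails on this semigroup. Our method therefore does not settle the question, raised in~\cite{FMT}, of whether every monotone additive statistic on it is a non-negative combination of these two.

\end{document}
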